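# Hyperbolic Coxeter cubes by hand: the dimension bound, the low-dimensional counts and the nineteen examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacquemet and Tschantz classified the hyperbolic Coxeter $n$-cubes by computer. We prove by hand that there are none for $n\ge 6$, derive their counts for $n=2,3$, and construct their nineteen cubes in dimensions 4 and 5. We also show directly that no dihedral angle is smaller than $\pi/5$ when $n\ge4$. The simplification is partial: we do not reprove that the lists in dimensions 4 and 5 are complete.

## 1. Known and new results

A *Coxeter $n$-cube* is a finite-volume polyhedron in $\mathbb H^n$ whose closure is combinatorially a cube and whose dihedral angles have the form $\pi/m$. The number $m$ is the *label* of the angle. For $n\le3$ we replace every label $\ge7$ by a symbol $*$, regarded as a free parameter. A *family* is a resulting labelling, up to symmetry.

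**Theorem (Jacquemet–Tschantz [JT]).**

1. The numbers of families with $k$ free parameters are as follows.

   | $k$ | 0 | 1 | 2 | 3 | 4 |
   |---|---|---|---|---|---|
   | $n=2$ | 119 | 75 | 30 | 5 | 1 |
   | $n=3$, compact | 2016 | 315 | 17 | 1 | 0 |
   | $n=3$, noncompact | 6250 | 533 | 10 | 0 | 0 |

2. There are exactly 15 Coxeter 4-cubes, 12 of them compact.
3. There are exactly 4 Coxeter 5-cubes, one of them compact.
4. There is no Coxeter $n$-cube for $n\ge6$.

Jacquemet [J] had earlier excluded $n\ge10$ and classified the ideal cubes. The proof in [JT] enumerates labellings by computer, dimension by dimension. It then applies Gröbner bases to 27367, 3719 and 2 candidates in dimensions 4, 5 and 6.

I know of no other proof of the whole theorem. The compact 4-cubes are also covered by the classifications of Burcroff [B] and Ma–Zheng [MZ]. Alexandrov [Al] treats other compact products of simplices and refers to [JT] for cubes.

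**What is new.** We prove the following without a computer and without using any result of [JT].

- **A.** Part 4 of the theorem (§3).
- **B.** Part 1 of the theorem (§4).
- **C.** The existence of all nineteen cubes in parts 2 and 3 (§5).
- **D.** For $n\ge4$, all labels are at most 5 (§6). This bound is sharp, and it removes all 899 parametric candidates of [JT] at once.
- **E.** For $n\geq 3$, the distances between opposite facets are determined by one monotone equation in one real unknown (§6).

**What is not proved.** I have not found a simpler proof that there are no further cubes in dimensions 4 and 5. Results D and E reduce this to a finite check, which I have not carried out. For that step one must still rely on [JT].

## 2. Preliminaries

Let $n\ge3$. We identify each facet with its outward normal $f\in\mathbb R^{n,1}$, scaled so that $\langle f,f\rangle=2$, and call it a *node*. The opposite facet is $\bar f$, and $\{f,\bar f\}$ is a *pair*.

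For $f,g$ in different pairs, the *weight* is
$$w_{fg}=-\langle f,g\rangle=2\cos(\pi/m_{fg}).$$
Labels $2,3,4,5$ give weights $0,1,\sqrt2,\tau$, where $\tau=(1+\sqrt5)/2$. The *diagram* has an edge $f\sim g$ when $m_{fg}\ge3$. We draw no edge inside a pair, and we put $X_f=-\langle f,\bar f\rangle$.

A set of nodes is *transversal* if it contains no pair. It is *elliptic* if its Gram matrix is positive definite.

We use the standard lists of elliptic and affine Coxeter diagrams, and the following facts from [V1, §§2–4].

- An indecomposable symmetric matrix with positive diagonal, nonpositive off-diagonal entries, $n$ positive eigenvalues and one negative eigenvalue is the Gram matrix of a polyhedron in $\mathbb H^n$.
- The faces of a Coxeter polyhedron in $\mathbb H^n$ correspond to its elliptic sets. Its ideal vertices correspond to its affine subdiagrams of rank $n-1$.
- Its volume is finite if it has a vertex and every edge joins two ordinary or ideal vertices.

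In a cube, $X_f>2$. Indeed, a pair is not elliptic, so $X_f\geq 2$. If $X_f=2$, then $f+\bar f$ would be an ideal point of both facets.

The diagram of a cube satisfies two conditions, which are also the starting point of [JT].

- **(A1)** Every transversal set of $n$ nodes is elliptic or connected affine. Hence every smaller transversal set is elliptic.
- **(A2)** Any two pairs are joined by an edge.

Condition (A1) holds because vertex links are spherical or Euclidean simplices. Condition (A2) holds because the timelike vectors $f+\bar f$ and $g+\bar g$ cannot be orthogonal. We call a diagram satisfying both conditions *admissible*.

## 3. There are no cubes for $n\ge6$

We find seven normals whose span contains a negative definite plane, which is impossible in $\mathbb R^{n,1}$. Obstructions of this kind go back to Vinberg [V2]; see also [Al].

Suppose $n\ge6$, and keep only six pairs. Transversal sets of at most five nodes are elliptic. This gives three rules.

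- **(E1)** There is no transversal cycle of length at most 5.
- **(E2)** No node has neighbours in four different pairs.
- **(E3)** Three edges from one node to three different pairs all have label 3.

Choose one edge between every two pairs, obtaining a graph $K$ on twelve nodes. A cycle of $K$ projects to a closed trail in the complete graph on the six pairs. A closed trail that repeats a vertex has length at least 6. Together with (E1), this shows that **$K$ has girth at least 6**.

### Step 1: a tree

Each pair meets five edges of $K$. By (E2), some node $o$ has exactly three neighbours $a_1,a_2,a_3$ in $K$. Put $b_i=\bar a_i$, with indices modulo 3. The node $\bar o$ has one $K$-neighbour in each of the two remaining pairs, $\{y,\bar y\}$ and $\{z,\bar z\}$.

The seven nodes $o,a_i,b_i$ span six edges of $K$. They contain no cycle, because a closed trail in a complete graph on four vertices has length at most 4. So they span a tree, which we root at $o$.

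The edges from the $b_i$ to their parents are the three edges among the pairs $\{a_i,b_i\}$. After renumbering, the parent of $b_i$ is therefore $a_{i+1}$ or $b_{i+1}$, and it is not always $b_{i+1}$. Up to cyclic renumbering there are three trees. The last column lists the couples of nodes other than $o$ that lie in different pairs and are at distance at least 4.

| Type | Branches from $o$ | Distant couples |
|---|---|---|
| I | $oa_2b_1,\ oa_3b_2,\ oa_1b_3$ | $b_1b_2,\ b_2b_3,\ b_3b_1$ |
| II | $oa_3b_2b_1,\ oa_1b_3,\ oa_2$ | $b_1a_2,\ b_1b_3,\ b_2b_3$ |
| III | $oa_1b_3b_2b_1,\ oa_2,\ oa_3$ | $b_1a_2,\ b_1a_3,\ b_2a_3$ |

### Step 2: two possibilities for $K$

For $u\in\{y,\bar y,z,\bar z\}$, let $N(u)$ be its set of $K$-neighbours in the tree. The sets $N(y)$ and $N(\bar y)$ together consist of one node from each pair $\{a_i,b_i\}$, and likewise for $z$. Choose the names so that $|N(y)|,|N(z)|\ge2$.

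By the girth bound, any two nodes of $N(u)$ form a distant couple, and $N(y)$ and $N(z)$ do not share a couple. There are only three distant couples. Hence $N(y)$ and $N(z)$ are two different distant couples, while $N(\bar y)$ and $N(\bar z)$ are single nodes.

For $u\in\{y,\bar y\}$ and $v\in\{z,\bar z\}$, let $d(u,v)$ be the distance in the tree between $N(u)$ and $N(v)$. The girth bound gives:

- $d(u,v)\ge3$ for the couple $(u,v)$ that is joined in $K$;
- $d(u,v)\ge2$ for the two neighbours of $\bar o$, which form a different couple.

In types II and III, the last two distant couples together would give a 5-cycle. Up to symmetry, five choices of $N(y),N(z)$ remain.

| Type | $N(y)$ | $N(z)$ | $N(\bar z)$ | $N(\bar y)$ | $d(y,\bar z)$ | $d(\bar y,\bar z)$ |
|---|---|---|---|---|---|---|
| I | $b_1b_2$ | $b_2b_3$ | $a_1$ | $a_3$ | 3 | 2 |
| II | $b_1b_3$ | $b_1a_2$ | $a_3$ | $a_2$ | 2 | 2 |
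| II | $b_1a_2$ | $b_2b_3$ | $a_1$ | $a_3$ | 2 | 2 |
| III | $b_1a_2$ | $b_2a_3$ | $a_1$ | $a_3$ | 2 | 2 |
| III | $b_1a_3$ | $b_1a_2$ | $b_3$ | $a_2$ | 2 | 3 |

The last four columns are forced as follows. In every row $d(y,z)\le1$, and $d(\bar y,z)\le1$ for both possible values of $N(\bar y)$. So both $d(y,\bar z)$ and $d(\bar y,\bar z)$ must be at least 2. The first inequality determines $N(\bar z)$, and the second then determines $N(\bar y)$.

Some distance must be at least 3, so only two rows survive.

- In the first row, $y\sim\bar z$ and $\bar o\sim\bar y,\bar z$. Put $(a,a',r)=(a_2,a_3,y)$.
- In the last row, $\bar y\sim\bar z$ and $\bar o\sim y,\bar z$. Put $(a,a',r)=(a_1,a_3,\bar y)$.

### Step 3: a negative definite plane

In the full diagram, $\bar o\bar z$ is the only edge between $\{o,\bar o,a,a'\}$ and $\{z,\bar z,r\}$. An edge at $o$ is excluded by (E2). Each of the other eight possible edges would close one of the following transversal paths, contradicting (E1).

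- First row: $\bar o\bar ya_3b_2z$, $\ a_2oa_1b_3z$, $\ a_3b_2z$, $\ a_2oa_1\bar z$, $\ a_3oa_1\bar z$, $\ \bar o\bar zy$, $\ a_2b_1y$, $\ a_3b_2y$.
- Last row: $\bar oyb_1z$, $\ a_1oa_2z$, $\ a_3oa_2z$, $\ a_1b_3\bar z$, $\ a_3y\bar o\bar z$, $\ \bar o\bar z\bar y$, $\ a_1oa_2\bar y$, $\ a_3oa_2\bar y$.

The node $\bar z$ has degree three in $K$, so $w_{\bar o\bar z}=1$ by (E3). Set
$$\xi=2o+\bar o+a+a',\qquad \eta=2z+2\bar z+r.$$
Then
$$\langle\xi,\xi\rangle\le6-4X_o<-2,\qquad \langle\eta,\eta\rangle\le14-8X_z<-2,\qquad \langle\xi,\eta\rangle=-2.$$
So $\xi$ and $\eta$ span a negative definite plane. This contradiction proves A. ∎

## 4. The counts for $n=2,3$

For $n=2$, Poincaré's theorem says that angles are realizable exactly when their sum is less than $2\pi$. Only the labelling $(2,2,2,2)$ is excluded. With $p_j=5+x^j$, Burnside's lemma gives
$$\tfrac18(p_1^4+2p_1^2p_2+3p_2^2+2p_4)-1=119+75x+30x^2+5x^3+x^4.$$

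For $n=3$, Andreev's theorem [An] says that a labelling of the twelve edges is realizable, and then uniquely, exactly when:

- the labels $a,b,c$ at each vertex satisfy $1/a+1/b+1/c\ge1$;
- none of the three classes of parallel edges is labelled entirely by 2.

The cube is compact exactly when all the vertex inequalities are strict. We count the compact cubes and all cubes side by side.

### No free parameter

The labels lie in $\{2,\dots,6\}$. Let $\mu_{ab}$ be the number of labels $c$ allowed at a vertex together with $a,b$:
$$\mu^{\rm compact}=\begin{pmatrix}5&4&2&2&1\\4&1&1&1&0\\2&1&0&0&0\\2&1&0&0&0\\1&0&0&0&0\end{pmatrix},\qquad
\mu^{\rm all}=\begin{pmatrix}5&5&3&2&2\\5&2&1&1&1\\3&1&1&0&0\\2&1&0&0&0\\2&1&0&0&0\end{pmatrix}.$$

The *state* $s=(a,b)$ of a side face records its top and bottom labels. Write $s'=(b,a)$ and $e=(2,2)$. The allowed values of $c$ form an initial segment of $\{2,\dots,6\}$. So the vertical edge between faces in states $s=(a,b)$ and $t=(u,v)$ has
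$$R_{st}=\min(\mu_{au},\mu_{bv})$$
possible labels. Replacing $R$ by the entrywise minimum $R^0=\min(R,1)$ forces the vertical edges to have label 2.

Eight of the ten conjugacy classes of symmetries of the cube contain an element preserving the vertical direction. For such an element, let $F(R)$ count the fixed labellings that satisfy the vertex conditions and have neither horizontal class entirely 2. The number of fixed realizable labellings is then $F(R)-F(R^0)$.

For the identity, inclusion–exclusion shows that $F(R)$ equals
$$\Phi(R)=\operatorname{tr}R^4-2\big((R^2)_{ee}\big)^2+(R_{ee})^4.$$
The other formulas are read off from the states of the four side faces. The last two columns give $F(R)-F(R^0)$.

| Symmetry (class size) | States | $F(R)$ | Compact | All |
|---|---|---|---|---|
| identity (1) | any | $\Phi(R)$ | $100909-15651$ | $407221-42432$ |
| horizontal mirror (3) | each $s=s'$ | $\Phi$ of $R$ restricted to these states | $1361-81$ | $4287-160$ |
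| face half-turn (3) | $s,t,s,t$ | $\sum_{s,t\ne e}(R_{st})^2$ | $225-147$ | $465-240$ |
| inversion (1) | $s,t,s',t'$ | $\sum_{s,t\ne e}R_{st}R_{st'}$ | $109-81$ | $275-160$ |
| diagonal mirror (6) | $s,s,t,t$ | $\sum_{(s,t)\ne(e,e)}R_{ss}R_{st}R_{tt}$ | $135-15$ | $659-80$ |
| edge half-turn (6) | $s',s,t,t'$ | $\sum_{(s,t)\ne(e,e)}R_{ss'}R_{st}R_{tt'}$ | $1215-129$ | $2677-208$ |
| quarter-turn (6) | $s,s,s,s$ | $\sum_{s\ne e}R_{ss}$ | $3-3$ | $11-8$ |
| rotary reflection of order 4 (6) | $s,s',s,s'$ | $\sum_{s\ne e}R_{ss'}$ | $23-13$ | $33-16$ |

Only the first row takes long to evaluate, so we record the diagonal entries $(R^4)_{ss}$. They are unchanged by $s\mapsto s'$. Labels 4 and 5 behave alike in the compact count, and labels 5 and 6 behave alike in the full count.

| $s$ | 22 | 23 | 24 | 26 | 33 | 34 | 36 | 44 | 46 | 66 |
|---|---|---|---|---|---|---|---|---|---|---|
| compact | 44603 | 17408 | 5388 | 801 | 9681 | 3013 | 706 | 1721 | 338 | 130 |

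| $s$ | 22 | 23 | 24 | 25 | 33 | 34 | 35 | 44 | 45 | 55 |
|---|---|---|---|---|---|---|---|---|---|---|
| all | 136060 | 64596 | 23276 | 11080 | 37578 | 14914 | 8161 | 8628 | 4259 | 3030 |

Thus $\operatorname{tr}R^4$ is $134084$ or $493958$ respectively, while $(R^2)_{ee}$ is $130$ or $209$.

The two remaining classes have eight elements each. A labelling fixed by a rotation of order 3 has a single label $a$ at one pole and a single label $b$ at the other. The remaining hexagon has alternating labels $c,d$. Here $a,b\in\{2,3\}$, and $a=b=2$ in the compact case. Using the row sums of $\mu$ and discarding the all-2 labelling, we get $14-1=13$ compact labellings and $17+3\cdot10-1=46$ in all.

For an element of order 6 we also have $a=b$ and $c=d$. This leaves $1$ and $4$ labellings.

The sums over all 48 symmetries are
$$96768=48\cdot\mathbf{2016},\qquad 396768=48\cdot\mathbf{8266}.$$

### One free parameter

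Put $*$ on a vertical edge. The four adjacent edges must have label 2, so the states are $e,e,s,t$ with $s,t\ne e$.

The stabilizer of the edge consists of the identity, the horizontal mirror, a diagonal mirror and an edge half-turn. They fix, respectively,
$$\sum R_{es}R_{st}R_{te},\qquad \sum_{s=s',\,t=t'}R_{es}R_{st}R_{te},\qquad \sum R_{es}R_{ss},\qquad \sum R_{es}R_{ss'}$$
labellings, where all sums omit the state $e$. The numbers of orbits are
$$\tfrac14(1138+48+12+62)=\mathbf{315},\qquad \tfrac14(3107+129+45+111)=\mathbf{848}.$$

### Several free parameters

Two edges labelled $*$ cannot meet. They cannot be parallel either, since another class would then be entirely 2. So they are skew, and they force seven edges to have label 2.

The three remaining edges form a path, which is reversed by the stabilizer of the skew couple. Its middle edge is the only unforced edge of the third class, so its label $b$ is not 2.

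If $b=*$, we get one compact family with three parameters. Otherwise there are
$$\sum_{b=3}^6\binom{\mu_{2b}+1}{2}$$
families with two parameters: $\mathbf{17}$ compact ones and $\mathbf{27}$ in all.

Subtracting the compact counts from the totals gives $6250,533,10,0$. This proves B. ∎

## 5. The nineteen cubes

**Lemma 1.** Take an admissible diagram with $n$ pairs and numbers $X_f>2$. If the resulting matrix $B$ has nullity at least $n-1$, it is the Gram matrix of a Coxeter $n$-cube. The cube is compact exactly when every transversal set is elliptic.

*Proof.* Let $T$ be a transversal set of $n$ nodes, and let $f\in T$. Then $T\cup\{\bar f\}$ has signature $(n,1)$. If $T$ is elliptic, this follows from $X_f>2$. If $T$ is affine, it follows because the positive null vector of $T$ has nonzero product with $\bar f$.

Since $\operatorname{rank}B\le n+1$, the facts in §2 give a polyhedron. Its edges correspond to the transversal sets of size $n-1$. Each of these extends to two transversal sets of size $n$, which are vertices by (A1). So the polyhedron has finite volume and is a cube. ∎

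**Lemma 2.** Suppose that deleting a pair $\{o,\bar o\}$ from an admissible diagram leaves the diagram of a Coxeter $(n-1)$-cube, with Gram matrix $B'$. If the vectors $(w_{of})_f$ and $(w_{\bar of})_f$ are orthogonal to $\ker B'$, the whole diagram is that of a Coxeter $n$-cube.

*Proof.* By hypothesis there are $v,\bar v\in\mathbb R^{n-1,1}$ with $\langle v,f\rangle=-w_{of}$ and $\langle\bar v,f\rangle=-w_{\bar of}$ for all remaining nodes $f$. Both lie in the cone over the smaller cube, which is compact by (A1). So each is zero or future timelike. They are not both zero, by (A2).

Let $\nu$ be a unit normal to $\mathbb R^{n-1,1}$ in $\mathbb R^{n,1}$, and put
$$o=v+\sqrt{2-\langle v,v\rangle}\,\nu,\qquad \bar o=\bar v-\sqrt{2-\langle\bar v,\bar v\rangle}\,\nu.$$
Then $\langle o,\bar o\rangle<-2$, and Lemma 1 applies. ∎

Below, $b_i=\bar a_i$, and edges have label 3 unless stated otherwise. The names are those of [JT]. Admissibility is checked by inspection. We list the connected transversal sets of size $n$; all the others are elliptic.

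**Twelve 4-cubes ($\Sigma_1^{k,l,m},\Sigma_4^m,\Sigma_5$).** For $i\in\mathbb Z/3$, join $b_i$ to $a_{i+1}$ with weight $w$ and to $a_{i-1}$ with weight $w'$. Give all three pairs the same value $X$, where
$$(w,w',X)=\left(1,0,\tfrac{1+\sqrt{13}}2\right),\quad(\sqrt2,0,\sqrt2\tau),\quad(\tau,0,\sqrt5),\quad(1,1,3).$$
In each case $|X+w\omega+w'\omega^2|=2$ for a primitive cube root of unity $\omega$. So the $2\times2$ blocks of $B$ belonging to the two nontrivial characters of $\mathbb Z/3$ are singular. We obtain a 3-cube, and the kernel of its Gram matrix is orthogonal to every $\mathbb Z/3$-invariant vector.

Join $o$ to all the $a_i$. Join $\bar o$ to nothing, to all the $a_i$, or to all the $b_i$. Lemma 2 gives twelve cubes. The connected transversal sets are $D_4$ together with $A_4$, $B_4$, $H_4$ or $\tilde A_3$ in the four cases. Thus nine of the cubes are compact.

**Two compact 4-cubes ($\Sigma_2^m$).** Take the path $p,q,r,\bar p$ with labels $4,3,4$, and put $X_p=2\tau$ and $X_q=X_r=\sqrt2\tau$. In the order $p,\bar p,q,\bar q,r,\bar r$, the kernel contains
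$$(-\tau,-\tau,\sqrt2,\tau,\sqrt2,\tau),\qquad(\tau^{-2},-\tau^{-2},\sqrt2,\tau,-\sqrt2,-\tau).$$
So this is a 3-cube. Join $o$ to $p,\bar p,\bar q,\bar r$, and join $\bar o$ to nothing or to the same four nodes. Lemma 2 applies. The connected transversal sets are $B_4,D_4,F_4$.

**One compact 4-cube ($\Sigma_3$).** For $i\in\mathbb Z/4$, join $b_i$ to $a_{i+1}$ with label 4 and to $a_{i+2}$ with label 3. Put $X=1+\sqrt2$. Then $|X+\sqrt2\zeta+\zeta^2|=2$ for the three fourth roots of unity $\zeta\ne1$, so the nullity is 3. The connected transversal sets have type $F_4$.

**One compact 5-cube ($\Gamma_1$).** Start from the first 3-cube above, where $X^2=X+3$. Join $o$ to all the $a_i$, join $z$ to all the $b_i$, and join $\bar o$ to $\bar z$. Put $X_o=X_z=Y=\sqrt{2+X}$.

The two old kernel vectors extend by zero. For each $\varepsilon=\pm1$ there is another, with values $\alpha,\varepsilon\alpha,1,\varepsilon,\gamma,\varepsilon\gamma$ at $a_i,b_i,o,z,\bar o,\bar z$, where
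$$\alpha=\frac1{2-\varepsilon(X+1)},\qquad\gamma=\frac{Y}{2-\varepsilon}.$$
The only equation to check is $3\alpha+Y\gamma=2$, and it follows from $X^2=X+3$. The connected transversal sets have type $A_5$.

**Two noncompact 5-cubes ($\Gamma_2^m$).** Among the first twelve 4-cubes, take the one with $w=\sqrt2$ and $\bar o$ isolated. It has $X_o=\sqrt2\tau$. Its third kernel vector has values
$$\sqrt2\tau^{-2},\quad 1,\quad -3\sqrt2/\tau,\quad -3\qquad\text{at}\quad a_i,\ b_i,\ o,\ \bar o.$$
Join $z$ to $b_1,b_2,b_3,\bar o$, and join $\bar z$ to nothing or to the same four nodes. Lemma 2 applies. The connected transversal sets are $\tilde B_4,\tilde D_4,\tilde F_4$. (The edge $z\bar o$ appears to be missing from the figure in the arXiv version of [JT].)

**One noncompact 5-cube ($\Gamma_3$).** For $i\in\mathbb Z/5$, join $a_i$ to $a_{i+1}$ and $b_i$ to $b_{i+2}$. Put $X=\sqrt5$. For every primitive fifth root of unity $\zeta$,
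$$(2-\zeta-\zeta^{-1})(2-\zeta^2-\zeta^{-2})=5=X^2,$$
so the nullity is 4. The connected transversal sets are the two pentagons $\tilde A_4$.

This proves C. ∎

## 6. Towards completeness in dimensions 4 and 5

### Proof of D

Let $n\ge4$, so that transversal triples are elliptic. Suppose an edge $fh$ has label at least 6, so that its weight satisfies $w^2\ge3$. Then $f$ and $h$ are orthogonal to all the other pairs. By (A2), $\bar f$ has a neighbour in each of those pairs.

Let $u$ be the projection of $\bar f$ to $\{f,h\}^\perp$. With $c=w_{\bar fh}$,
$$\langle u,u\rangle=2-\frac{2X_f^2+2wX_fc+2c^2}{4-w^2}<-6.$$

Choose an edge $pq$ between two other pairs. There are no transversal triangles, so we may assume $\bar f\not\sim q$. Put
$$\sigma=w_{\bar fp}+w_{\bar f\bar p}>0,\qquad\rho=w_{\bar f\bar q}>0.$$
Of two edges in an elliptic triple, one has weight 1 and the other has weight at most $\tau$. Hence $\sigma\le2\tau$ and $\sigma\rho\le2\tau$.

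Set
$$t=\frac1{18}+\frac{5\rho}{6\sigma},\qquad k=2t-\frac1{18}>0,\qquad v=t(p+\bar p)+q+\frac56\bar q.$$
Since $X_p,X_q>2$ and $w_{pq}\ge1$, we have $\langle v,v\rangle<-k$. Also $\langle u,v\rangle=-\sigma k$. The reverse Cauchy–Schwarz inequality for timelike vectors gives $\sigma^2k^2>6k$, that is, $\sigma^2k>6$. But
$$\sigma^2k=\frac{\sigma^2}{18}+\frac{5\sigma\rho}{3}\le\frac{2\tau^2}{9}+\frac{10\tau}{3}<5.98.$$
This is a contradiction. ∎

### Precise statement and proof of E

Fix an admissible diagram with $n\ge3$ pairs and a transversal set $T$ of size $n$. Let $X_i$ be the unknown belonging to the $i$-th pair. Let $\Delta_{ij}(X_i,X_j)$ be the principal minor on the union of $T$ with the pairs $i$ and $j$. It has order $n+2$, so it vanishes for a cube.

**Proposition.** The zeros of $\Delta_{ij}$ in $(2,\infty)^2$ form the graph of a strictly decreasing function $\varphi_{ij}$, defined on a subset of $(2,\infty)$. Consequently, in a cube, $X_1$ is the unique solution of
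$$X_1=\varphi_{31}\big(\varphi_{23}(\varphi_{12}(X_1))\big),$$
and $X_j=\varphi_{1j}(X_1)$ for $j>1$.

*Proof.* At a zero, let $B$ be the submatrix in question, and take $0\ne\lambda\in\ker B$. Split it into positive and negative parts, $\lambda=\lambda^+-\lambda^-$. Since $B\lambda^+=B\lambda^-$, this vector is entrywise nonpositive, and
$$B(\lambda^+,\lambda^+)=B(\lambda^-,\lambda^-)=B(\lambda^+,\lambda^-)=:-\kappa\le0.$$

Suppose $\kappa=0$. Then each nonempty support of $\lambda^\pm$ carries a positive null vector, so its matrix is singular and positive semidefinite by Perron–Frobenius. Such a support contains no pair and is not elliptic, so it is a transversal set of size $n$. Only one support can then be nonempty. But then $B\lambda$ is nonzero at the two remaining nodes, a contradiction.

So $\kappa>0$. By (A1), each support contains a pair: one contains pair $i$ and the other contains pair $j$. Increasing $X_i$, $X_j$ or both now makes the plane spanned by $\lambda^\pm$ negative definite. The matrix still has $n$ positive eigenvalues, as in Lemma 1, so it becomes nonsingular.

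Thus no two distinct zeros are comparable coordinatewise, which is the first claim. The second follows because a strictly decreasing function has at most one fixed point. ∎

### The remaining step

There are finitely many admissible diagrams with four or five pairs and labels at most 5. For each, the proposition gives at most one candidate Gram matrix. Completeness in parts 2 and 3 is equivalent to the following statement: apart from the nineteen diagrams of §5, the candidate either does not exist or has rank greater than $n+1$. This follows from the computations in [JT], but it is not verified independently here.
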